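\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{Thermodynamic limit of the Jastrow--Slater wave function:\\ Fermi surface and structure factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

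\begin{document}
\maketitle

\begin{abstract}
The Jastrow--Slater wave function is the filled Fermi ball multiplied by a product of pair factors $f(x_i-x_j)$. We prove that its cluster expansion converges uniformly in the volume if $0\le f\le 1$ and $\rho\int(1-f^2)<2^{-8}$, where $\rho$ is the density. This holds in every dimension and allows for hard cores. It follows that all reduced density matrices have a thermodynamic limit. For the limiting state at low density we confirm two predictions from the 1970s. Its momentum distribution jumps on the Fermi sphere of the free gas and is continuous elsewhere, and its structure factor has the same slope at the origin as that of the free gas. The proof uses no decay of the one-particle density matrix, and the convergence criterion is the same for every Slater determinant.
\end{abstract}

\section{Introduction}

Since the work of Jastrow \cite{Jas55}, fermions with a strong short-range repulsion have been described by the wave function
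\[
\Psi_J=Z^{-1/2}\prod_{i<j}f(x_i-x_j)\,\Psi_0,
\]
where $\Psi_0$ is the ground state of the free Fermi gas and $f$ suppresses close pairs. It is the basic variational state for nuclear matter and liquid $^3$He, and a common starting point for quantum Monte Carlo calculations.

Expectation values in $\Psi_J$ are computed by cluster expansions. Early versions are due to Iwamoto--Yamada \cite{IY57} and Clark--Westhaus \cite{CW68}. Gaudin--Gillespie--Ripka (GGR) \cite{GGR71} found an expansion in linked diagrams, and the Fermi hypernetted-chain method \cite{FR75,KR75} consists of partial resummations of such diagrams. Two qualitative predictions have come out of this theory. The first is that $\Psi_J$ has a sharp Fermi surface \cite{RC76,Fan78}. The second, known as Fermi cancellation, is that a short-range $f$ does not change the slope of the structure factor at zero momentum \cite{KR75,Kro77}. Both were derived order by order in a formal series.

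Convergence of the GGR expansion was first proved by Lauritsen--Seiringer \cite{LS24a}, see also \cite{Lau23}. Their criterion requires the product of $\rho\int(1-f^2)$ and the $L^1$-norm of the free one-particle density matrix to be small. For the Fermi ball this norm diverges with the particle number $N$, like $N^{1/3}$ in three dimensions. Replacing the ball by a polyhedron reduces the growth to a power of $\log N$, but the criterion still fails in large boxes. At positive temperature the same authors obtained convergence uniformly in the volume \cite{LS24b}, under a condition that degenerates as the temperature tends to zero. For the lattice analogue of $\Psi_J$, the Gutzwiller state, there is an exact solution in one dimension \cite{MV87} and a recent Lee--Yang theorem \cite{Pet26}. Both make use of the on-site form of the correlation factor. To our knowledge it has remained open whether the expansion of $\Psi_J$ itself converges in infinite volume at some positive density, and whether $\Psi_J$ has a thermodynamic limit at all.

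In this paper we answer both questions affirmatively and prove the two predictions. Writing $\kappa=\rho\int(1-f^2)$, we show for small $\kappa$ that the limiting momentum distribution $n$ and structure factor $S$ satisfy
\[
|n(k)-\one_{\{|k|\le k_F\}}|\le C\kappa,
\qquad\qquad
\lim_{k\to0}\frac{S(k)}{S_0(k)}=1,
\]
where $k_F$ and $S_0$ are the Fermi momentum and the structure factor of the free gas.

The usual proofs of convergence of fermionic expansions \cite{GK85,Les87} sum over trees, and each line of a tree costs an $L^1$-norm. We use trees only for the factors $f^2-1$. The fermion lines are treated by a maximum principle in the algebra of creation operators. It needs only the particle density and the Pauli principle.

\subsection{Precise statement}

Let $d\ge1$, $k_F>0$, $\mcB=\{k\in\R^d:|k|\le k_F\}$ and $\rho=(2\pi)^{-d}|\mcB|$. On the torus $(\R/L\Z)^d$ we set
\[
P=\mcB\cap\tfrac{2\pi}{L}\Z^d,\qquad N=|P|,\qquad e_p(x)=L^{-d/2}e^{ipx},\qquad \Psi_0=\bigwedge_{p\in P}e_p .
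\]
Let $f:\R^d\to[0,1]$ be even and measurable, and define
\[
g=f^2-1,\qquad \kappa=\rho\int_{\R^d}|g|,\qquad F(X_n)=\prod_{1\le i<j\le n}f(x_i-x_j),
\]
where $X_n=(x_1,\dots,x_n)$. On the torus, $f$ is restricted to $(-L/2,L/2)^d$, set equal to $1$ on the boundary of this cube, and extended periodically. The Jastrow--Slater wave function is $\Psi_J=Z^{-1/2}F\Psi_0$ with $Z=\|F\Psi_0\|^2$. Its reduced density matrices are
\[
\gamma^{(q)}_{J,L}(X_q;Y_q)=\frac{N!}{(N-q)!}\int\Psi_J(X_q,\bz)\overline{\Psi_J(Y_q,\bz)}\ud\bz .
\]
We write $\gamma_J^{(q)}$ for their limits as $L\to\infty$ and $\rho_J^{(q)}(X_q)=\gamma_J^{(q)}(X_q;X_q)$ for the $q$-particle densities. The corresponding objects for the free gas are denoted by $\gamma^{(q)}$ and $\rho^{(q)}$.

\begin{defn}
The \emph{momentum distribution} $n$ is the Fourier transform of $x\mapsto\gamma_J^{(1)}(x;0)$. The \emph{structure factor} $S$ is defined by the identity
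\[
\Var_J(h):=\rho\int|h|^2+\iint\overline{h(x)}h(y)\bigl[\rho_J^{(2)}(x,y)-\rho^2\bigr]\ud x\ud y=\frac{\rho}{(2\pi)^d}\int S(k)|\hat h(k)|^2\ud k
\]
for bounded functions $h$ of compact support. The left side is the variance of $\sum_jh(x_j)$.
\end{defn}

For the free gas these are $\one_\mcB$ and $S_0(k)=|\mcB\setminus(\mcB-k)|/|\mcB|$. In three dimensions $S_0(k)=3|k|/(4k_F)+O(|k|^3)$. Throughout the paper, $C$ denotes an absolute constant, which may change from line to line. Our main result is the following.

\begin{thm}\label{thm.main}
Assume that $\kappa<2^{-8}$. Then $Z>0$ for large $L$, and the following hold.
\begin{enumerate}
\item[(a)] As $L\to\infty$, the quantity $L^{-d}\log Z$ converges and every $\gamma^{(q)}_{J,L}$ converges pointwise. The limits are given by the infinite-volume GGR series, which converge geometrically. Moreover
\begin{equation}\label{eq.densities}
\bigl|\rho_J^{(q)}-F^2\rho^{(q)}\bigr|\le C\,5^q\kappa\,F^2\rho^{(q)} .
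\end{equation}
\item[(b)] The momentum distribution is continuous on $\{|k|<k_F\}$ and on $\{|k|>k_F\}$, and extends continuously to the closure of each set. It satisfies
\[
\|n-\one_\mcB\|_\infty\le C\kappa .
\]
In particular it drops by at least $1-C\kappa$ across the sphere $|k|=k_F$.
\item[(c)] The structure factor is a bounded function. After a change on a null set it satisfies
\[
|S(k)-S_0(k)|\le C\kappa\,S_0(k),\qquad\qquad \lim_{k\to0}\frac{S(k)}{S_0(k)}=1 .
\]
\end{enumerate}
\end{thm}

\begin{remark}
No regularity of $f$ is assumed, and $f$ may vanish near the origin. If $d=3$ and $f(x)=1$ for $|x|>b$, then the assumption holds whenever $k_Fb\le0.38$.
\end{remark}

By part (c) the Jastrow factor does not affect the number fluctuations in large regions to leading order.

\begin{cor}\label{cor.variance}
Let $\kappa<2^{-8}$ and let $h_R$ be the indicator function of a ball of radius $R$. Then $\Var_J(h_R)/\Var_0(h_R)\to1$ as $R\to\infty$, where $\Var_0$ is the variance in the free gas. In particular $\Var_J(h_R)$ is of order $R^{d-1}\log R$.
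\end{cor}

\begin{remark}
Theorem~\ref{thm.main} concerns the state $\Psi_J$, and makes no claim about the ground state of an interacting Hamiltonian. It does not cover long-range factors with $1-f\notin L^1$, which are expected to change the slope of $S$. The formal theory also gives the rate $S-S_0=O(|k|^2)$, whereas we prove only $o(|k|)$.
\end{remark}

We close this subsection with the short proof of the corollary.

\begin{proof}[Proof of Corollary~\ref{cor.variance}]
We have $|\hat h_R(k)|^2=(2\pi R/|k|)^dJ_{d/2}(R|k|)^2$, and $S_0(k)$ is comparable to $\min\{|k|/k_F,1\}$. By the asymptotics of the Bessel function, $\Var_0(h_R)$ is of order $R^{d-1}\log R$, while for fixed $r>0$ the region $|k|>r$ contributes $O(R^{d-1})$ to both variances. On $|k|\le r$ the ratio $S/S_0$ is as close to $1$ as we wish if $r$ is small.
\end{proof}

\subsection{Strategy of proof}\label{sec.strategy}

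The convergence of the expansion does not rely on any special property of the Fermi ball, and we prove it in the following generality. Let $\Lambda$ be a $\sigma$-finite measure space and let $0\le\gamma\le1$ be a trace-class operator on $L^2(\Lambda)$. We fix the kernel
\begin{equation}\label{eq.kernel}
\gamma(x,y)=\sum_jv_j(x)\overline{v_j(y)},\qquad \rho(x)=\gamma(x,x),
\end{equation}
where the $v_j$ are orthogonal and of norm at most $1$. Let $\varGamma$ be the particle-number conserving quasi-free state with reduced density matrices $\gamma^{(q)}(X_q;Y_q)=\det[\gamma(x_i,y_j)]_{i,j\le q}$. This includes all Slater determinants and the Gibbs states of free fermions. For a symmetric measurable $f:\Lambda^2\to[0,1]$ we define $g$ and $F$ as above, and set
\[
Z=\Tr F\varGamma F,\qquad \varGamma_J=Z^{-1}F\varGamma F,\qquad \kappa=\sup_x\int|g(x,y)|\rho(y)\ud y .
\]
We denote by $b_p$ and $b_p^q(X_q;Y_q)$ the terms of the GGR series with $p$ internal vertices. They are given in Definition~\ref{def.diagrams} below.

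\begin{prop}\label{prop.convergence}
If $\kappa\le2^{-8}$, then $Z>0$ and the reduced density matrices $\gamma_J^{(q)}$ of $\varGamma_J$ satisfy
\[
\log Z=\sum_{p\ge2}b_p,\qquad \gamma_J^{(q)}(X_q;Y_q)=F(X_q)F(Y_q)\sum_{p\ge0}b_p^q(X_q;Y_q),
\]
where
\begin{equation}\label{eq.coefficients}
|b_p|\le\tfrac14(8\sqrt\kappa)^p\Tr\gamma,\qquad
|b_p^q(X_q;Y_q)|\le5^q(8\sqrt\kappa)^p\sqrt{\rho^{(q)}(X_q)\rho^{(q)}(Y_q)} .
\end{equation}
Moreover, the operator on $L^2(\Lambda)$ with kernel $b_p^1$ satisfies
\begin{equation}\label{eq.operator}
\|b_p^1\|\le C\kappa\,2^{-p}\qquad(p\ge1).
\end{equation}
\end{prop}

\begin{remark}
Up to the constants this cannot be improved. If $\Lambda$ consists of two points, $\gamma=1$, and $g$ equals $-\kappa$ off the diagonal and $0$ on it, then $\sum_pb_pt^p=\log(1-\kappa t^2)$. Thus the rate $\sqrt\kappa$ is attained, and $Z=0$ for $\kappa=1$.
\end{remark}

The other two propositions concern the Fermi ball on the torus. There the parameter in Proposition~\ref{prop.convergence} is $\kappa_L=NL^{-d}\int_{(-L/2,L/2)^d}|g|$, which tends to $\kappa$. For $0\ne k\in\frac{2\pi}L\Z^d$ we define
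\[
\rho_k=\sum_{j=1}^Ne^{ikx_j},\qquad S_L(k)=\frac{\|\rho_k\Psi_J\|^2}{N},\qquad S_{0,L}(k)=\frac{\|\rho_k\Psi_0\|^2}{N} .
\]

\begin{prop}\label{prop.structure}
If $\kappa_L\le2^{-8}$, then $|S_L-S_{0,L}|\le C\kappa_LS_{0,L}$. For every $\eps>0$ we also have $|S_L-S_{0,L}|\le\eps S_{0,L}+C_\eps S_{0,L}^2$, where $C_\eps$ depends only on $\eps$.
\end{prop}

\begin{prop}\label{prop.limit}
For fixed $p$, $q$, $X_q$ and $Y_q$, the numbers $L^{-d}b_p$ and $b_p^q(X_q;Y_q)$ converge as $L\to\infty$. The limit of $b_p^1(x;y)$ is a function of $x-y$ whose Fourier transform is $c_p+c_p'\one_\mcB$, with $c_p$ and $c_p'$ continuous on $\R^d$.
\end{prop}

The theorem is obtained by combining the three propositions.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
(a) For large $L$ we have $8\sqrt{\kappa_L}\le\frac12$. By \eqref{eq.coefficients} and Proposition~\ref{prop.limit} we may pass to the limit term by term. On the diagonal, $b_0^q=\rho^{(q)}$ and
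\[
|b_1^q|=\int\Bigl(1-\prod_if(x_i-z)^2\Bigr)\rho^{(q+1)}(X_q,z)\ud z\le q\kappa\rho^{(q)}
\]
by Fischer's inequality for determinants. The terms with $p\ge2$ add up to at most $128\cdot5^q\kappa\rho^{(q)}$. This proves \eqref{eq.densities}.

(b) The kernels $b_p^1$ are bounded uniformly in $L$ and converge pointwise. Testing with functions of compact support, we see that \eqref{eq.operator} persists in the limit. Hence $\|c_p+c_p'\one_\mcB\|_\infty\le C\kappa2^{-p}$ for $p\ge1$. The term $p=0$ is $\one_\mcB$. By continuity, $\sum_p(c_p+c_p')$ converges uniformly on $\{|k|\le k_F\}$ and $\sum_pc_p$ converges uniformly on $\{|k|\ge k_F\}$. This gives (b).

(c) For $h\in C_c^\infty(\R^d)$ and large $L$, the variance of $\sum_jh(x_j)$ in $\Psi_J$ is $NL^{-2d}\sum_{k\ne0}S_L(k)|\hat h(k)|^2$. It converges to $\Var_J(h)$ by (a). We have $S_{0,L}(k)=|P\setminus(P-k)|/N$, so $S_{0,L}-S_0\to0$ uniformly. Proposition~\ref{prop.structure} therefore gives
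\[
|\Var_J(h)-\Var_0(h)|\le\frac\rho{(2\pi)^d}\int m(k)|\hat h(k)|^2\ud k,
\]
both for $m=C\kappa S_0$ and for $m=\eps S_0+C_\eps S_0^2$. Thus $\Var_J$ is a bounded translation-invariant quadratic form on $L^2(\R^d)$. It is given by a Fourier multiplier $S$, and $|S-S_0|\le m$ almost everywhere. Since $S_0(k)\to0$ as $k\to0$, this proves (c).
\end{proof}

To prove the propositions we write $Z$ as a Gaussian Grassmann integral whose interaction is the classical Mayer series. We then study the identity obtained by integration by parts, as is done with other norms in \cite{FKT98}. We realize the Grassmann variables as creation operators and use the operator norm, as in \cite{ABDG22}. The identity is evaluated on an observable whose expectation is as large as possible, in the manner of the Lumer--Phillips theory of dissipative operators \cite{LP61}. The estimates of Lemma~\ref{lem.pair} show that the constant $1$ is such an observable. This gives at once $Z\ne0$ and a bound on all expectations.

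\paragraph{Structure of the paper.}
Section~\ref{sec.prelim} contains the estimates for Grassmann algebras. In Section~\ref{sec.GGR} we apply them to the GGR expansion and prove Proposition~\ref{prop.convergence} except for \eqref{eq.operator}. This bound and Proposition~\ref{prop.structure} are proved in Section~\ref{sec.terms}. Proposition~\ref{prop.limit} is proved in Section~\ref{sec.limit}.

\section{Preliminaries}\label{sec.prelim}

In this section $\mathfrak h$ is a finite-dimensional Hilbert space, identified with a space of column vectors by the choice of an orthonormal basis. It is an auxiliary space, different from $L^2(\Lambda)$. We write $a^*(u)$ and $a(u)$ for the creation and annihilation operators on $\bigwedge\mathfrak h$, and $a_i^*,a_i$ for those of the basis vectors. The number operator is $\mcN$, and $\mcN_E$ counts the particles in a subspace $E\subset\mathfrak h$.

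Let $\mcA$ be the algebra generated by $1$ and the \emph{creation} operators, equipped with the operator norm. It is a copy of the Grassmann algebra of $\mathfrak h$. Even elements are central, and odd elements anticommute. A \emph{monomial} is a product
\[
\theta=a^*(u_1)\cdots a^*(u_k),\qquad k\ge1,\quad|u_j|\le1 .
\]
The vectors $u_j$ are part of the data, and need not be orthogonal. We set $k_\theta=k$ and $\Pi_\theta=\sum_j|u_j\rangle\langle u_j|$.

\subsection{Useful bounds}

Let $A\in\mcA$ be even or odd with $\|A\|=1$. A \emph{norming pair} for $A$ is a pair of unit vectors $\phi,\phi'$ with $A\phi=\phi'$. Then also $A^*\phi'=\phi$. For any operator $T$ we define
\begin{equation}\label{eq.nu}
\nu(T)=\langle\phi',T\phi'\rangle-\langle\phi,T\phi\rangle=\langle\phi',[T,A]\phi\rangle .
\end{equation}
We define the operator $\tau$ on $\mathfrak h$ by $\langle v,\tau u\rangle=\nu(a^*(u)a(v))$, so that $\Tr\tau=\nu(\mcN)$. Finally we set $\Sigma=1-AA^*$, which satisfies $0\le\Sigma\le1$.

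\begin{lemma}\label{lem.pair}
With this notation the following hold.
\begin{enumerate}
\item[(i)] If $B,B'\in\mcA$ are odd, then $\nu(B'B^*)=\langle B'^*\phi',\Sigma B^*\phi'\rangle$. In particular $\tau\ge0$.
\item[(ii)] Every monomial satisfies $\nu(\theta\theta^*)\le e\Tr\tau\Pi_\theta$.
\item[(iii)] If $A$ is odd, then $\Tr\tau\ge1$.
\item[(iv)] If $\Tr\tau=0$, then $\phi=\overline{A_0}\phi'$, where $A_0\in\C$ is the constant term of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $B^*\phi=B^*A^*\phi'=\pm A^*B^*\phi'$, and the same identity with the same sign holds for $B'$. Insert this in the first formula in \eqref{eq.nu}.

(ii) Let $Q=\one(\mcN_E\ge j)$ for a subspace $E$. Creation operators preserve the range of $Q$, so $QA^*=QA^*Q$. Hence
\begin{equation}\label{eq.monotone}
Q\phi=QA^*Q\phi',\qquad\text{and so}\qquad\nu(Q)\ge0 .
\end{equation}
We may assume that $u_1,\dots,u_k$ are linearly independent, since otherwise $\theta=0$. Let $E$ be their span, $P_E$ the projection onto it, and $G$ their Gram matrix. Then $\theta\theta^*=\det G\cdot\one(\mcN_E\ge k)$. Since $\mcN_E=\sum_{j\ge1}\one(\mcN_E\ge j)$, it follows from \eqref{eq.monotone} that
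\[
\nu(\theta\theta^*)\le\det G\cdot\nu(\mcN_E)=\det G\cdot\Tr\tau P_E .
\]
The restriction of $\Pi_\theta$ to $E$ has the same eigenvalues as $G$, and their sum is at most $k$. By the inequality of arithmetic and geometric means, any $k-1$ of them have product at most $e$. Thus $\det G\cdot P_E\le e\,\Pi_\theta$, and (ii) follows.

(iii) Let $Q_j=\one(\mcN\ge j)$. An odd $A$ has no constant term, so $Q_j\phi=Q_jA^*Q_{j+1}\phi'$. Summing $\|Q_j\phi\|^2\le\|Q_{j+1}\phi'\|^2$ over $j\ge0$ gives $\nu(\mcN)\ge1$.

(iv) By \eqref{eq.monotone}, $\Tr\tau=0$ implies $\|Q_j\phi\|=\|Q_j\phi'\|$ for all $j$. As $\|A^*\|=1$, the identity in \eqref{eq.monotone} then forces $A^*Q_j\phi'=Q_j\phi$. Thus $A^*$ maps the $j$-particle component of $\phi'$ to that of $\phi$. The only part of $A^*$ that preserves the particle number is $\overline{A_0}$.
\end{proof}

Below, $\theta$ ranges over a measurable family of monomials, $\sigma$ is a finite positive measure on this family, and $\alpha$ is a complex function on it. The next lemma generalizes the identity $\|a^*(u)\|=|u|$.

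\begin{lemma}\label{lem.odd}
If $A=\int\alpha\,\theta\ud\sigma$, where all monomials are odd and $\alpha\in L^2(\sigma)$, then
\[
\|A\|^2\le e\int|\alpha|^2\ud\sigma\;\Bigl\|\int k_\theta^2\,\Pi_\theta\ud\sigma\Bigr\| .
\]
\end{lemma}

\begin{proof}
We may assume that $\|A\|=1$, and we choose a norming pair. Since $A$ is odd, $A^2=0$. Hence $A^*\phi=(A^*)^2\phi'=0$ and $\Sigma\phi=\phi$. By Lemma~\ref{lem.pair}(i) and (ii),
\[
|\langle\phi',\theta\phi\rangle|=|\langle\theta^*\phi',\Sigma\phi\rangle|\le\nu(\theta\theta^*)^{1/2}\le(e\Tr\tau\Pi_\theta)^{1/2}.
\]
By \eqref{eq.nu} we have $\Tr\tau=\int\alpha k_\theta\langle\phi',\theta\phi\rangle\ud\sigma$. The Cauchy--Schwarz inequality gives
\[
(\Tr\tau)^2\le e\int|\alpha|^2\ud\sigma\;\Bigl\|\int k_\theta^2\,\Pi_\theta\ud\sigma\Bigr\|\,\Tr\tau .
\]
We conclude by Lemma~\ref{lem.pair}(iii).
\end{proof}

\subsection{A convergence criterion}

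Let $\partial_i$ be the Grassmann derivative with respect to $a_i^*$. That is, $\partial_iA=a_iA-Aa_i$ for even $A$ and $\partial_iA=a_iA+Aa_i$ for odd $A$. Let $\Omega$ be an antisymmetric matrix, and let $\mu$ be the Gaussian Grassmann integral with covariance $\Omega$. This is the linear functional on $\mcA$ with $\mu(1)=1$ and
\begin{equation}\label{eq.wick}
\mu(a_i^*B)=\sum_j\Omega_{ij}\,\mu(\partial_jB).
\end{equation}
Its values on monomials are the Pfaffians given by Wick's rule.

\begin{lemma}\label{lem.criterion}
Let $V=\int\alpha\,\theta\ud\sigma$, where all monomials are even and $|\alpha|\le1$. Set $M=\|\int\sqrt{ek_\theta}\,\Pi_\theta\ud\sigma\|$. If $\|\Omega\|(2+M)<1$, then $\mu(e^V)\ne0$ and
\[
|\mu(e^VA)|\le|\mu(e^V)|\,\|A\|\qquad\text{for all even }A\in\mcA .
\]
\end{lemma}

\begin{proof}
Consider the functional $\omega(A)=\mu(e^VA)$ on the even elements. Its norm $\|\omega\|$ is positive, because $\omega(e^{-V})=1$. We have to show that $|\omega(1)|=\|\omega\|$.

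We use \eqref{eq.wick} with $B=e^V\partial_iA$ and sum over $i$. Since $\sum_ia_i^*\partial_iA=[\mcN,A]$, we obtain
\begin{equation}\label{eq.SD}
\omega([\mcN,A])=\sum_{i,j}\Omega_{ij}\,\omega(\partial_j\partial_iA)+\sum_{i,j}\Omega_{ij}\,\omega(\partial_jV\,\partial_iA).
\end{equation}
Choose an even $A$ with $\|A\|=1$ and $\omega(A)=\|\omega\|$. By the Hahn--Banach theorem, $\omega$ extends with the same norm to all operators on $\bigwedge\mathfrak h$. The singular value decomposition of the extension reads
\[
\omega(T)=\|\omega\|\sum_rp_r\langle\phi_r',T\phi_r\rangle,\qquad p_r>0,\quad\sum_rp_r=1,
\]
with unit vectors $\phi_r,\phi_r'$. Taking $T=A$, we see that each $(\phi_r,\phi_r')$ is a norming pair for $A$. We claim that every norming pair satisfies
\begin{align}
\Bigl|\sum_{i,j}\Omega_{ij}\langle\phi',(\partial_j\partial_iA)\phi\rangle\Bigr|&\le2\|\Omega\|\Tr\tau,\label{eq.claim1}\\
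\Bigl|\sum_{i,j}\Omega_{ij}\langle\phi',(\partial_jV)(\partial_iA)\phi\rangle\Bigr|&\le M\|\Omega\|\Tr\tau .\label{eq.claim2}
\end{align}
Granting this, \eqref{eq.SD} and \eqref{eq.nu} give $\sum_rp_r\Tr\tau_r\le\|\Omega\|(2+M)\sum_rp_r\Tr\tau_r$. Hence $\Tr\tau_r=0$ for all $r$. By Lemma~\ref{lem.pair}(iv), $|A_0|=1$ and $\omega(1)=\|\omega\|\overline{A_0}$, as desired.

To prove \eqref{eq.claim1} we expand
\[
\partial_j\partial_iA=a_ja_iA-a_jAa_i+a_iAa_j-Aa_ia_j .
\]
Since $a_i$ commutes with $A^*$, we have $Aa_i\phi=AA^*a_i\phi'=(1-\Sigma)a_i\phi'$. Therefore
\[
\langle\phi',(\partial_j\partial_iA)\phi\rangle=\langle a_j^*\phi',\Sigma a_i\phi'\rangle-\langle a_i^*\phi',\Sigma a_j\phi'\rangle+\nu(a_ia_j).
\]
The last term is the complex conjugate of $\nu(a_j^*a_i^*)$, which vanishes by \eqref{eq.nu}. Lemma~\ref{lem.pair}(i) gives $\|\Sigma^{1/2}a_i\phi'\|^2=\tau_{ii}$. Moreover $a_j^*\phi'=Aa_j^*\phi$ and $A^*\Sigma A\le1-A^*A$, so
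\[
\|\Sigma^{1/2}a_j^*\phi'\|^2\le\|a_j^*\phi\|^2-\|a_j^*\phi'\|^2=\tau_{jj}.
\]
Now \eqref{eq.claim1} follows from the Cauchy--Schwarz inequality.

To prove \eqref{eq.claim2}, let $\theta=a^*(u_1)\cdots a^*(u_k)$ be even, and let $\theta_l$ be the odd monomial obtained by omitting the $l$-th factor. With $\tilde u_l=\overline{\Omega u_l}$ we have
\[
\sum_{i,j}\Omega_{ij}(\partial_j\theta)(\partial_iA)=\sum_{l=1}^k(-1)^{l-1}\theta_l\,[a(\tilde u_l),A]=\sum_{l=1}^k(-1)^{l-1}[\theta_l\,a(\tilde u_l),A].
\]
The matrix element of the last commutator is $\nu(\theta_l\,a(\tilde u_l))$. By Lemma~\ref{lem.pair}(i) and (ii),
\[
|\nu(\theta_l\,a(\tilde u_l))|^2\le\nu(\theta_l\theta_l^*)\,\langle\tilde u_l,\tau\tilde u_l\rangle\le e\Tr(\tau\Pi_\theta)\,\langle u_l,\tilde\tau u_l\rangle,
\]
where $\tilde\tau=\Omega^*\overline\tau\,\Omega\ge0$. The sum over $l$ is thus at most $\sqrt{ek}\,(\Tr\tau\Pi_\theta)^{1/2}(\Tr\tilde\tau\Pi_\theta)^{1/2}$. Integrating and using the Cauchy--Schwarz inequality once more, we bound the left side of \eqref{eq.claim2} by $M(\Tr\tau\Tr\tilde\tau)^{1/2}$. Since $\Tr\tilde\tau\le\|\Omega\|^2\Tr\tau$, the proof is complete.
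\end{proof}

\section{Gaudin--Gillespie--Ripka expansion}\label{sec.GGR}

We work in the general setting of Section~\ref{sec.strategy}. We may assume that $\kappa>0$, and we set
\[
t_0=\frac1{8\sqrt\kappa}\ge2 .
\]
In what follows $t$ is a complex parameter with $|t|\le t_0$. We abbreviate $\delta=4|t|\kappa$, and note that $\delta\le1/32$.

\subsection{Diagrams}

We organize the expansion as in \cite{GGR71,LS24a,LS24b}, with the small change needed for off-diagonal density matrices.

\begin{defn}\label{def.diagrams}
Consider graphs $G$ on $p$ \emph{internal} vertices $\bz=(z_1,\dots,z_p)$ and $2q$ \emph{external} vertices $X_q,Y_q$, such that no edge joins two external vertices and no internal vertex is isolated. An edge has weight $g$ if both of its ends are internal, and weight $f-1$ otherwise. Let $W_p^q$ be the sum over all such $G$ of the product of the weights.

A \emph{diagram} consists of such a graph and one of the $(q+p)!$ signed terms of the determinant $\gamma^{(q+p)}(X_q,\bz;Y_q,\bz)$. Each factor $\gamma(u,v)$ of this term is drawn as a \emph{line} from $u$ to $v$. The \emph{value} of the diagram is the integral over $\bz$ of the term times the weights of the edges.

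A diagram with $q=0$ is \emph{linked} if its edges and lines together form a connected graph. A diagram with $q\ge1$ is linked if each component of this graph contains an external vertex. We define $b_p$ (for $q=0$) and $b_p^q$ (for $q\ge1$) as $1/p!$ times the sum of the values of the linked diagrams.
\end{defn}

We introduce the generating functions
\begin{equation}\label{eq.Zq}
Z^q(t)=\sum_{p\ge0}\frac{t^p}{p!}\int W_p^q\;\gamma^{(q+p)}(X_q,\bz;Y_q,\bz)\ud\bz,\qquad Z(t)=Z^0(t).
\end{equation}
The value of a diagram factorizes over its components. Hence, as formal power series,
\begin{equation}\label{eq.linked}
\log Z(t)=\sum_{p\ge2}b_pt^p,\qquad \frac{Z^q(t)}{Z(t)}=\sum_{p\ge0}b_p^qt^p .
\end{equation}
This is the linked cluster theorem of \cite{GGR71}. It holds for any kernel in place of $\gamma$.

Let $\varphi_n(z_1,\dots,z_n)$ be the sum of $\prod_eg_e$ over the connected graphs on $n$ vertices, and let $T_n$ be the sum of $\prod_e|g_e|$ over the trees, with $\varphi_1=T_1=1$. The tree-graph inequality of Penrose \cite{Pen67} states that $|\varphi_n|\le T_n$. It holds for arbitrary edge weights in $[-1,0]$. Integrating over a tree from its leaves and using Cayley's formula, we have
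\begin{equation}\label{eq.tree}
\sup_{z_1}\int T_n(z_1,\dots,z_n)\prod_{i=2}^n\rho(z_i)\ud z_i\le n^{n-2}\kappa^{n-1}.
\end{equation}

Let $\chi(z)=\prod_{i\le q}f(x_i,z)f(y_i,z)$. Since $1-f\le|g|$, we have $\int(1-\chi)\rho\le2q\kappa$. We decompose $G$ according to the connected components of its restriction to the internal vertices. After summing over the edges to external vertices, a component has weight $\varphi_n\chi^{\otimes n}$ if it has $n\ge2$ vertices, and weight $\chi-1$ if it has one. Consequently, for any function $\lambda$ with values in a commutative algebra, we have the formal identity
\begin{equation}\label{eq.mayer}
\sum_{p\ge0}\frac1{p!}\int W_p^q\,\lambda^{\otimes p}=e^{V+U_\chi},
\end{equation}
where
\begin{equation}\label{eq.VU}
V=\sum_{n\ge2}\frac1{n!}\int\varphi_n\,\lambda^{\otimes n},\qquad
U_\chi=\sum_{n\ge1}\frac1{n!}\int\varphi_n\,(\chi^{\otimes n}-1)\,\lambda^{\otimes n}.
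\end{equation}
All these component weights are bounded by $T_n$. The same decomposition therefore shows that
\begin{equation}\label{eq.absolute}
\sum_{p\ge0}\frac{|t|^p}{p!}\int|W_p^q|\,\rho^{\otimes p}\le\exp\Bigl(\Tr\gamma\sum_{n\ge1}\frac{n^{n-2}}{n!}|t|^n\kappa^{n-1}\Bigr)<\infty .
\end{equation}
By Gram's inequality, the determinant in \eqref{eq.Zq} is at most $\prod_i\sqrt{\rho(x_i)\rho(y_i)}\prod_j\rho(z_j)$ in absolute value. So \eqref{eq.Zq} converges absolutely.

Finally, expanding all pair factors that involve a point of $\bz$ gives
\[
F(X_q,\bz)F(Y_q,\bz)=F(X_q)F(Y_q)\sum_IW_{|I|}^q(X_q,Y_q,\bz_I),
\]
where $\bz_I$ runs over all subfamilies of $\bz$. We integrate this against the kernel of $\varGamma$. The sums may be interchanged by \eqref{eq.absolute} and the positivity of $\varGamma$, and we obtain
\begin{equation}\label{eq.at1}
Z=Z(1),\qquad Z\,\gamma_J^{(q)}(X_q;Y_q)=F(X_q)F(Y_q)\,Z^q(1).
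\end{equation}
It remains to show that $Z(t)$ has no zeros for $|t|\le t_0$, and to bound the two functions in \eqref{eq.linked}.

\subsection{Calculation of $Z(t)$}

For the structure factor we shall need kernels that are not self-adjoint. We call
\[
K(x,y)=\sum_{j=1}^mv_j(x)w_j(y)
\]
\emph{admissible} if the vectors $v(x),w(x)\in\C^m$ satisfy
\begin{equation}\label{eq.admissible}
|v(x)|^2,\ |w(x)|^2\le\rho(x),\qquad \int|v(x)\rangle\langle v(x)|\ud x\le1,\qquad\int|w(x)\rangle\langle w(x)|\ud x\le1 .
\end{equation}
In this subsection $Z^q(t)$ is defined with an admissible $K$ in place of $\gamma$.

We take $\mathfrak h=\C^m\oplus\C^m$, and write $\xi_j$ and $\eta_j$ for the creation operators of the basis vectors of the two summands. Let $\mu$ be the Gaussian integral with $\mu(\xi_i\eta_j)=\delta_{ij}/4$ and $\mu(\xi_i\xi_j)=\mu(\eta_i\eta_j)=0$. Then $\|\Omega\|=1/4$. We set
\[
\xi(x)=\sum_jv_j(x)\xi_j,\qquad\eta(x)=\sum_jw_j(x)\eta_j,\qquad\lambda(x)=4t\,\xi(x)\eta(x),
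\]
so that $\|\lambda(x)\|\le4|t|\rho(x)$. From now on $V$ and $U_\chi$ are the elements of $\mcA$ given by \eqref{eq.VU} with this $\lambda$. The series in \eqref{eq.mayer} and \eqref{eq.VU} are then finite sums. By Wick's rule, $\mu(\prod_i4\xi(x_i)\eta(y_i))=\det[K(x_i,y_j)]$. Hence \eqref{eq.mayer} gives
\begin{equation}\label{eq.grassmann}
Z^q(t)=\mu\Bigl(e^{V}e^{U_\chi}\prod_{i=1}^q4\xi(x_i)\eta(y_i)\Bigr).
\end{equation}

\begin{lemma}\label{lem.Z}
Let $K$ be admissible and $|t|\le t_0$. Then $Z(t)\ne0$, and $\langle A\rangle_t:=\mu(e^VA)/Z(t)$ satisfies $|\langle A\rangle_t|\le\|A\|$ for all even $A$. Moreover
\[
|\log Z(t)|\le\frac14\int\rho,\qquad\qquad\|U_\chi\|\le8|t|\int(1-\chi)\rho\le\frac q8 .
\]
\end{lemma}

\begin{proof}
Points with $\rho(x)=0$ do not contribute and can be discarded. We write $V$ as in Lemma~\ref{lem.criterion}, using the monomials $\theta=\prod_{i\le n}\rho(z_i)^{-1}\xi(z_i)\eta(z_i)$ with $n\ge2$, and the measure
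\[
\ud\sigma=\frac{(4|t|)^n}{n!}\,T_n(\bz)\prod_{i=1}^n\rho(z_i)\ud z_i .
\]
Here $k_\theta=2n$, and $\Pi_\theta$ is the sum over $i$ of $\rho(z_i)^{-1}\bigl(|v(z_i)\rangle\langle v(z_i)|\oplus|w(z_i)\rangle\langle w(z_i)|\bigr)$. In the $i$-th term we first integrate over all variables except $z_i$, using \eqref{eq.tree}. The last integral is bounded by \eqref{eq.admissible}. With $n!\ge\sqrt{2\pi n}\,(n/e)^n$ we find
\[
M\le\sum_{n\ge2}\frac{(4|t|)^n}{n!}\sqrt{2en}\;n^{n-1}\kappa^{n-1}\le\frac1\kappa\sum_{n\ge2}\frac{(e\delta)^n}n\le\frac{(e\delta)^2}\kappa\le\frac{e^2}4<2 .
\]
Thus Lemma~\ref{lem.criterion} applies and gives the first two claims.

We have $\partial_t\log Z(t)=\langle\partial_tV\rangle_t$. Integrating along the segment from $0$ to $t$ and using \eqref{eq.tree}, we get
\[
|\log Z(t)|\le\sum_{n\ge2}\frac{n^{n-2}}{n!}(4|t|)^n\kappa^{n-1}\int\rho\le16|t|^2\kappa\int\rho\le\frac14\int\rho .
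\]
Since $1-\chi^{\otimes n}\le\sum_i(1-\chi(z_i))$, we have in the same way
\[
\|U_\chi\|\le4|t|\sum_{n\ge1}\frac{n^{n-1}}{n!}\delta^{n-1}\int(1-\chi)\rho\le8|t|\int(1-\chi)\rho .
\]
This is at most $16q|t|\kappa=4q\delta\le q/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.convergence}, except for \eqref{eq.operator}]
Suppose first that the sum in \eqref{eq.kernel} is finite. Then $\gamma$ is admissible, with $w=\overline v$. The norm of a product of creation operators is the square root of the Gram determinant, so
\[
\Bigl\|\prod_i\xi(x_i)\eta(y_i)\Bigr\|=\sqrt{\rho^{(q)}(X_q)\rho^{(q)}(Y_q)} .
\]
Since $4e^{1/8}<5$, Lemma~\ref{lem.Z} and \eqref{eq.grassmann} give
\begin{equation}\label{eq.bounds}
|\log Z(t)|\le\tfrac14\Tr\gamma,\qquad\Bigl|\frac{Z^q(t)}{Z(t)}\Bigr|\le5^q\sqrt{\rho^{(q)}(X_q)\rho^{(q)}(Y_q)}\qquad(|t|\le t_0).
\end{equation}

In general we truncate \eqref{eq.kernel} after $m$ terms. The truncated kernels are admissible for the same $\rho$, and their $q$-particle densities are at most $\rho^{(q)}$. By \eqref{eq.absolute} and dominated convergence, their generating functions converge to $Z^q(t)$ uniformly for $|t|\le t_0$. Hence \eqref{eq.bounds} holds for $\gamma$ as well.

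Cauchy's estimates on the circle $|t|=t_0$ now give \eqref{eq.coefficients}. The series \eqref{eq.linked} converge at $t=1$, and the formulas for $Z$ and $\gamma_J^{(q)}$ follow from \eqref{eq.at1}.
\end{proof}

\section{Calculation of terms}\label{sec.terms}

The pointwise bounds \eqref{eq.coefficients} give no decay in $x-y$, so they do not control Fourier transforms. For this we use the following consequence of Lemma~\ref{lem.odd}.

\begin{lemma}\label{lem.dressed}
Let $K$ be admissible and $|t|\le t_0$. Let
\[
R(x)=\sum_{n\ge1}\frac1{n!}\int\psi_n(x,\bz)\,\lambda(z_1)\cdots\lambda(z_n)\ud\bz,\qquad|\psi_n|\le T_{n+1}.
\]
Then for all $h\in L^2(\Lambda)$,
\[
\Bigl\|\int h(x)\xi(x)\ud x\Bigr\|\le\|h\|_2,\qquad\Bigl\|\int h(x)\xi(x)R(x)\ud x\Bigr\|\le C\delta\|h\|_2 .
\]
The same bounds hold with $\eta$ in place of $\xi$.
\end{lemma}

\begin{proof}
The first bound is immediate from \eqref{eq.admissible}. For the second we apply Lemma~\ref{lem.odd} with
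\[
\theta=\frac{\xi(x)}{\sqrt{\rho(x)}}\prod_{i=1}^n\frac{\xi(z_i)\eta(z_i)}{\rho(z_i)},\qquad
\ud\sigma=\frac{(4|t|)^n}{n!}\,T_{n+1}(x,\bz)\,\rho(x)\ud x\prod_{i=1}^n\rho(z_i)\ud z_i .
\]
Then $|\alpha|\le|h(x)|/\sqrt{\rho(x)}$. As in the proof of Lemma~\ref{lem.Z}, we get from \eqref{eq.tree} and \eqref{eq.admissible} that
\[
\int|\alpha|^2\ud\sigma\le\|h\|_2^2\sum_{n\ge1}\frac{(n+1)^{n-1}}{n!}\delta^n,\qquad
\Bigl\|\int k_\theta^2\,\Pi_\theta\ud\sigma\Bigr\|\le\sum_{n\ge1}(2n+1)^2\frac{(n+1)^n}{n!}\delta^n .
\]
Both sums are at most $C\delta$.
\end{proof}

\subsection{Momentum distribution}

\begin{proof}[Proof of \eqref{eq.operator}]
It suffices to consider $\gamma$ of finite rank. Indeed, the kernels $b_p^1$ of the truncations converge pointwise and are dominated by a multiple of $\sqrt{\rho(x)\rho(y)}$, so they converge in Hilbert--Schmidt norm. Let $\gamma_t$ be the operator with kernel $Z^1(t)/Z(t)$. By Cauchy's estimates it is enough to show that
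\begin{equation}\label{eq.gammat}
\|\gamma_t-\gamma\|\le C\kappa\qquad\text{for }|t|\le2 .
\end{equation}

Write $f_x=f(x,\cdot)$ and $U_x=U_{f_x}$. For $q=1$ we have $\chi=f_xf_y$ and $U_\chi=U_x+U_y+U_{xy}$, where
\[
U_{xy}=\sum_{n\ge1}\frac1{n!}\int\varphi_n\,(f_x^{\otimes n}-1)(f_y^{\otimes n}-1)\,\lambda^{\otimes n}.
\]
By the bound on $U_\chi$ in Lemma~\ref{lem.Z}, these three commuting elements have norm at most $1$. By \eqref{eq.grassmann} we have $\gamma_t=G_t+G_t'+G_t''$ with
\begin{align*}
G_t(x,y)&=4\bigl\langle\xi(x)\eta(y)\bigr\rangle_t,\\
G_t'(x,y)&=4\bigl\langle\xi(x)\eta(y)(e^{U_x+U_y}-1)\bigr\rangle_t,\\
G_t''(x,y)&=4\bigl\langle\xi(x)\eta(y)e^{U_x+U_y}(e^{U_{xy}}-1)\bigr\rangle_t .
\end{align*}

Lemmas~\ref{lem.Z} and~\ref{lem.dressed} give $\|G_t\|\le4$ on the whole disc $|t|\le t_0$. Since $V=O(t^2)$, we have $G_t=\gamma+O(t^2)$. By the Schwarz lemma, $\|G_t-\gamma\|\le5|t|^2/t_0^2\le C\kappa$ for $|t|\le2$.

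Next we expand $e^{U_x}=1+R(x)$ in powers of $\lambda$. The coefficient $\psi_n(x,\bz)$ is the sum over the connected graphs on $x,z_1,\dots,z_n$, with weight $f-1$ for the edges at $x$ and weight $g$ for the others. This is seen by removing $x$ and splitting the graph into components. The tree-graph inequality gives $|\psi_n|\le T_{n+1}$. We write
\[
\xi(x)\eta(y)(e^{U_x+U_y}-1)=\xi(x)R(x)\,\eta(y)+\xi(x)\,\eta(y)R(y)+\xi(x)R(x)\,\eta(y)R(y).
\]
Integrating against test functions in $x$ and $y$ and using Lemmas~\ref{lem.Z} and~\ref{lem.dressed}, we obtain $\|G_t'\|\le C\delta\le C\kappa$.

Finally, $|G_t''(x,y)|\le C\sqrt{\rho(x)\rho(y)}\,u(x,y)$, where
\[
u(x,y)=\sum_{n\ge1}\frac{(4|t|)^n}{n!}\sum_{i,j=1}^n\int T_n(\bz)\,|g(x,z_i)|\,|g(y,z_j)|\,\rho^{\otimes n}(\bz)\ud\bz
\]
is symmetric and bounds $\|U_{xy}\|$. By \eqref{eq.tree},
\[
\sup_x\int u(x,y)\rho(y)\ud y\le\kappa\sum_{n\ge1}\frac{n^n}{n!}\delta^n\le C\kappa\delta .
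\]
Schur's test with the weight $\sqrt\rho$ gives $\|G_t''\|\le C\kappa\delta$. This proves \eqref{eq.gammat}.
\end{proof}

\subsection{Structure factor}

We return to the torus, where $\gamma=\sum_{p\in P}|e_p\rangle\langle e_p|$ and $\rho(x)=N/L^d$. The connected components of the graph $G$ of a diagram are called \emph{clusters}.

\begin{proof}[Proof of Proposition~\ref{prop.structure}]
Fix $k\ne0$ and let
\[
P_k=\{p\in P:p+k\notin P\},\qquad\beta_k=\sum_{p\in P_k}|e_{p+k}\rangle\langle e_p| .
\]
Let $B_k$ be the second quantization of $\beta_k$. Then $\rho_k\Psi_0=B_k\Psi_0$ and $|P_k|=|P_{-k}|=NS_{0,L}(k)$. We have
\[
[e^{-ikx},\beta_k]=\sum_{p\in P_k}\bigl(|e_p\rangle\langle e_p|-|e_{p+k}\rangle\langle e_{p+k}|\bigr),
\]
and therefore $\rho_{-k}\rho_k\Psi_0=|P_k|\Psi_0+B_kB_{-k}\Psi_0$. Since $\rho_{\pm k}$ commutes with $F$, it follows that
\begin{equation}\label{eq.ward}
N\bigl(S_L(k)-S_{0,L}(k)\bigr)=Z^{-1}\langle\Psi_0,F^2B_kB_{-k}\Psi_0\rangle .
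\end{equation}

For $s,s'\in\C$ let $K_{s,s'}=\gamma+s\beta_k+s'\beta_{-k}$ and $u_p=K_{s,s'}e_p$ for $p\in P$. All products of two of the operators $\beta_{\pm k}$ vanish. Hence $B_k$ and $B_{-k}$ commute, and
\[
\Psi_{s,s'}:=e^{sB_k+s'B_{-k}}\Psi_0=\bigwedge_{p\in P}u_p,\qquad N!\,\Psi_{s,s'}\overline{\Psi_0}=\det[K_{s,s'}(x_i,x_j)]_{i,j\le N}.
\]
The operator $K_{s,s'}$ is idempotent of rank $N$, so integrating out variables in this determinant produces the smaller determinants of the same kernel. As in \eqref{eq.at1} we conclude that $\langle\Psi_0,F^2\Psi_{s,s'}\rangle=Z(1;s,s')$, where $Z(t;s,s')$ is the polynomial \eqref{eq.Zq} for $q=0$ and the kernel $K_{s,s'}$. The first derivatives of $Z(1;s,s')$ at $s=s'=0$ vanish by conservation of momentum. Thus \eqref{eq.ward} equals $D(1)$, where
\[
D(t)=\partial_s\partial_{s'}\log Z(t;s,s')\big|_{s=s'=0}=\sum_{p\ge2}D_pt^p .
\]
We bound the coefficients $D_p$ in two ways.

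\emph{First bound.} Let $|t|\le4/3$ and $|s'|\le1/2$. Then $Z(t;s,s')$ is the generating function of the kernel $\frac23K_{s,s'}$ at the parameter $\frac32t$, and $|\frac32t|\le t_0$. We factorize this kernel with $v_p=\frac23u_p$ and $w_p=\overline{e_p}$. For $s=0$ it is admissible, because the $u_p$ are orthogonal and $|u_p(x)|\le\frac32L^{-d/2}$. Since $\partial_s\lambda(x)=4t\sum_{p\in P_k}e_{p+k}(x)\,\xi_p\,\eta(x)$, we have at $s=0$
\[
\partial_sV=4t\sum_{p\in P_k}\xi_p\int e_{p+k}(x)\eta(x)R(x)\ud x,
\]
where $R$ is as in Lemma~\ref{lem.dressed} with $\psi_n=\varphi_{n+1}$. By Lemmas~\ref{lem.Z} and~\ref{lem.dressed},
\[
\bigl|\partial_s\log Z(t;0,s')\bigr|\le\|\partial_sV\|\le C\kappa_L|P_k| .
\]
Cauchy's estimates in $s'$ and $t$ give
\begin{equation}\label{eq.D1}
|D_p|\le C\kappa_L\,(3/4)^p\,NS_{0,L}(k).
\end{equation}
Summing over $p$ proves the first claim of the proposition.

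\emph{Second bound.} By \eqref{eq.linked}, $p!\,D_p$ is a sum of values of linked diagrams in which one line is replaced by $\beta_k$ and another by $\beta_{-k}$. We call these two lines \emph{marked}. Consider such a diagram with $m$ clusters, and insert the Fourier series of all lines. The integral over a cluster with $n$ vertices vanishes unless momentum is conserved at the cluster. In that case it is at most $L^d\|g\|_1^{n-1}$ in absolute value, where the norm is taken on the torus. Let $H$ be the directed multigraph obtained by contracting each cluster to a point. It is connected, and at each of its vertices as many lines enter as leave.

Suppose that removing the marked lines disconnects $H$, and consider one of the resulting components. As many lines enter it as leave it, so one marked line enters and the other leaves. At its first argument a marked line carries a momentum outside $P$, and at its second argument a momentum in $P$. Conservation of momentum for the component would force two such momenta to be equal. So the diagram has value zero.

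Otherwise $H$ has a spanning tree that avoids both marked lines. The momenta of its $m-1$ lines are determined by the others, so the sum over momenta has at most $|P_k|^2N^{p-m-1}$ nonzero terms. The value of the diagram is then bounded by
\[
L^{d(m-p)}\|g\|_1^{p-m}|P_k|^2N^{p-m-1}=\kappa_L^{p-m}NS_{0,L}(k)^2\le NS_{0,L}(k)^2 .
\]
Hence $|D_p|\le C_pNS_{0,L}(k)^2$, where $C_p$ depends only on $p$.

Given $\eps>0$, we use the second bound for $p\le p_0$ and \eqref{eq.D1} for $p>p_0$, with $p_0$ large depending only on $\eps$. This proves the second claim.
\end{proof}

\section{Thermodynamic limit}\label{sec.limit}

\begin{proof}[Proof of Proposition~\ref{prop.limit}]
It suffices to treat a single linked diagram. Suppose first that $q\ge1$. We call a cluster \emph{free} if it contains no external vertex, and we let $m$ be the number of free clusters. For each of the $p+q$ lines we insert $\gamma(u,v)=L^{-d}\sum_{k\in P}e^{ik(u-v)}$.

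Choose a spanning forest of $G$ in which each tree either spans a free cluster or contains exactly one external vertex. As integration variables we use the differences along the edges of the forest, each in $(-L/2,L/2)^d$, and one base point for each free cluster. Each base point gives a factor $L^d$ and conservation of momentum at its cluster. The integral over the differences gives a function $\Phi_L$ of the momenta. The product of the edge weights is dominated by the product of $|g|$ over the forest, and for fixed differences it is independent of $L$ when $L$ is large. Hence $\Phi_L$ converges, uniformly in the momenta, to the bounded continuous function $\Phi$ given by the same integral over $\R^d$.

Contract each free cluster to a point, and all other clusters to a single root. The lines then form a connected multigraph $H$, because the diagram is linked. The $m$ conservation laws express the momenta on a spanning tree of $H$ as integer linear combinations of the remaining $p+q-m$ momenta $\mathbf k$. Up to sign, the value of the diagram is therefore
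\[
L^{-d(p+q-m)}\sum_{\mathbf k}\Phi_L\prod_{j=1}^{p+q}\one_\mcB(\ell_j(\mathbf k)),
\]
where the $\ell_j$ are linear forms with integer coefficients. The product of indicator functions has compact support. Its discontinuities lie in the sets $\{|\ell_j|=k_F\}$, which have measure zero. So the Riemann sum converges to the corresponding integral with $\Phi$ in place of $\Phi_L$.

For $q=0$ we take one of the clusters as the root. Its conservation law follows from the others, and its base point contributes the factor $L^d$. The rest of the argument is unchanged.

Finally let $q=1$. The limit is a function of $x-y$ by translation invariance. If $x$ and $y$ lie in the same cluster, we bound the edge weights of this cluster by those of a spanning tree. This shows that the limit is integrable in $x-y$, so its Fourier transform is continuous.

If $x$ and $y$ lie in different clusters, we keep these two clusters as separate vertices of $H$. The multigraph is still connected, since the lines contain a path from $x$ to $y$. Let $k$ be the net momentum of the lines at the cluster of $x$. Then $\Phi=e^{ik(x-y)}\Phi_0$, where $\Phi_0$ is a bounded continuous function of the momenta that does not depend on $x$ and $y$. We use as variables $k$ and the momenta $\mathbf k'$ of the lines outside a spanning tree of $H$. The Fourier transform of the limit is then a constant multiple of
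\[
\int\Phi_0\prod_j\one_\mcB(\ell_j(k,\mathbf k'))\ud\mathbf k' .
\]
If $\ell_j$ depends on $\mathbf k'$, then at any given $k$ the $j$-th factor is continuous in $k$ for almost every $\mathbf k'$. If it does not, the $j$-th line lies on no cycle of $H$. It is thus a bridge, and $\ell_j$ equals $0$ or $\pm k$. By dominated convergence, the integral is either a continuous function of $k$, or such a function multiplied by $\one_\mcB(k)$.
\end{proof}

\end{document}
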